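\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The primitivity theorem for Leavitt path algebras]{A short proof of the primitivity theorem for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Bell and Rangaswamy determined the directed graphs $E$ whose Leavitt path algebra $L_K(E)$ is primitive. We give a short proof of their theorem, for arbitrary graphs and fields, directly from the defining relations. The hard step, the necessity of the Countable Separation Property, is done by choosing a sequence of longest paths attached to one vector of a simple module.
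\end{abstract}

\maketitle

\section{Introduction, and the modules of maximal paths}

Kaplansky \cite{K} asked whether every prime von Neumann regular ring is primitive, and Domanov \cite{Dom} answered with a group algebra which is not. A large supply of transparent counterexamples came later, from the following result of Abrams, Bell and Rangaswamy \cite[Theorem 5.7]{ABR}. Here $u\geq w$ means that some path, possibly of length $0$, leads from the vertex $u$ to the vertex $w$.

\medskip

{\bf Theorem.} For any graph $E$ and any field $K$, the algebra $L_K(E)$ is primitive if and only if the following three conditions hold.
\begin{enumerate}[(i)]
\item Any two vertices $u,v$ admit a vertex $w$ with $u\geq w$ and $v\geq w$.
\item No cycle of $E$ is without an exit.
\item There is a countable set $S$ of vertices such that each vertex $u$ satisfies $u\geq w$ for some $w\in S$.
\end{enumerate}
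As in \cite{ABR}, we refer to (i) as \emph{Condition (MT3)}, to (ii) as \emph{Condition (L)}, and to (iii) as the \emph{Countable Separation Property} (CSP).

\medskip

The difficulty lies in the necessity of CSP. In \cite{ABR} one passes to a unital overring, applies a comaximality criterion for primitivity, and then runs a long pigeonhole argument on nested sets of vertices which fail CSP. Steinberg found a more conceptual proof. The algebra of an effective Hausdorff ample groupoid is primitive exactly when the groupoid has a dense orbit \cite[Proposition 4.9 and Theorem 4.10]{S1}, and the theorem is recovered from this in \cite[Section 5]{S2}. That route requires the topology of the boundary path space, the identification of $L_K(E)$ with a groupoid algebra, the module theory of such algebras, and a translation back to graphs. Abrams and Tomforde \cite{AT} proved the analogous theorem for graph $C^*$-algebras, but their argument for CSP depends on the Hilbert space norm (see Remark \ref{cyclic}).

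Our proof of necessity is as follows. Fix a nonzero vector $m$ in a faithful simple module, and let $p_n$ be a longest path of length at most $n$ with $p_n^*m\neq0$. A few lines (Proposition \ref{key}) show that every vertex connects to the range of $p_n$ for all large $n$. This gives (MT3) and CSP at once.

That argument is the contribution of this note, and it has two close relatives. The paths $p$ with $p^*m\neq 0$ are the ones considered in \cite{AT}. The sequence $(p_n)$ is an elementary substitute for the point with nonzero stalk at which the groupoid approach locates a simple module (see the proof of \cite[Theorem 7]{S3}). The other parts of the proof rearrange known ideas, which are credited where they occur. We prove them in full, so that the main result (Theorem \ref{main}) depends on no structure theorem for Leavitt path algebras. In particular we use neither the primeness criterion nor the Reduction and Uniqueness Theorems. Section \ref{examples} returns to Kaplansky's question.

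\medskip

We now fix terminology. A \emph{graph} $E=(E^0,E^1,r,s)$ has a nonempty set $E^0$ of vertices and a set $E^1$ of edges, both of any cardinality, with range and source maps $r,s\colon E^1\to E^0$. A vertex $v$ is a \emph{sink}, \emph{regular}, or an \emph{infinite emitter} according as $s^{-1}(v)$ is empty, finite and nonempty, or infinite. A \emph{path} $p=e_1\cdots e_n$ of length $\ell(p)=n$ has $r(e_i)=s(e_{i+1})$ for $i<n$, and vertices are the paths of length $0$. Infinite paths $e_1e_2\cdots$ are defined likewise, but ``path'' without qualification means a finite one. If $p=qp'$, we call $q$ an \emph{initial subpath} of $p$. A path of positive length from $v$ to $v$ is a \emph{closed path at} $v$. It is a \emph{cycle} if its edges have distinct sources. An \emph{exit} of a cycle is an edge $f$ such that $s(f)=s(e)$ and $f\neq e$ for some edge $e$ of the cycle.

\begin{defn}
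The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators $v$ ($v\in E^0$) and $e,e^*$ ($e\in E^1$), subject to
\begin{itemize}
\item[(V)] $vw=\delta_{v,w}v$,
\item[(E)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$,
\item[(CK1)] $e^*f=\delta_{e,f}\,r(e)$,
\item[(CK2)] $v=\sum_{e\in s^{-1}(v)}ee^*$ for each regular vertex $v$.
\end{itemize}
\end{defn}

Throughout, $R=L_K(E)$. Put $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$ and $v^*=v$. For paths $p$ and $q$, the first three relations give
\begin{equation}\label{mult}
q^*p=\begin{cases}p'&\text{if }p=qp',\\ (q')^*&\text{if }q=pq',\\ 0&\text{if neither is an initial subpath of the other.}\end{cases}
\end{equation}
Hence $R$ is spanned by the \emph{monomials} $pq^*$ with $r(p)=r(q)$. The relations are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$, so $R$ is $\mathbb Z$-graded.

A left module $M$ is \emph{simple} if $RM\neq0$ and its only submodules are $0$ and $M$, and $R$ is \emph{primitive} if it has a faithful simple module. The involution $pq^*\mapsto qp^*$ shows that the choice of side is immaterial.

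The modules we need are due to Chen \cite{Chen}. Call a finite or infinite path \emph{maximal} if it is infinite or ends at a sink. Every path extends to a maximal one. Let $V$ be the $K$-vector space with the maximal paths as basis. For a maximal path $x$, set
\[
v\cdot x=x\ \text{ if } s(x)=v,\qquad e\cdot x=ex\ \text{ if } s(x)=r(e),\qquad e^*\cdot x=y\ \text{ if } x=ey,
\]
and let these products be $0$ in all other cases. Relations (V), (E) and (CK1) plainly hold. So does (CK2), because a maximal path with regular source $v$ begins with exactly one edge of $s^{-1}(v)$. Thus $V$ is an $R$-module. The monomial $pq^*$ sends $qy$ to $py$, and kills each maximal path which does not begin with $q$. Every vertex is the source of a maximal path, so \emph{every vertex is nonzero in $R$}.

Two maximal paths are \emph{tail-equivalent} if they have the form $py$ and $qy$ with $p,q$ finite. Let $[x]$ be the equivalence class of $x$. Its span $V_{[x]}$ is a submodule of $V$.

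\begin{lem}[Chen]\label{simple}
For every maximal path $x$, the module $V_{[x]}$ is simple.
\end{lem}

\begin{proof}
Let $m=\sum_{i=1}^t k_iy_i$, with distinct $y_i\in[x]$ and $k_1\neq0$. A sufficiently long initial subpath $p$ of $y_1$ (all of $y_1$, if it is finite) begins no other $y_i$. Then $pp^*m=k_1y_1$, so $y_1\in Rm$. Each member of $[x]$ is the image of $y_1$ under a monomial, so $Rm=V_{[x]}$.
\end{proof}

\section{Primitive Leavitt path algebras: sufficiency of the three conditions}

In this section we show that the three conditions make some $V_{[x]}$ faithful. The first two results take the place of the Reduction Theorem \cite[Theorem 2.2.11]{AAS}. Their devices, choosing an unused edge at an infinite emitter and circling a cycle before leaving it, are familiar; for recent instances see \cite[Sections 3 and 4]{PR}.

\begin{lem}\label{real}
Let $0\neq a\in R$. There is a path $\mu$ such that $a\mu=\sum_{i=1}^t k_ip_i$, where $t\geq1$, the scalars $k_i$ are nonzero, and the $p_i$ are distinct paths with range $r(\mu)$.
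\end{lem}

\begin{proof}
Write $a$ as a combination of monomials $pq^*$, and let $N$ bound the lengths of the $q$. As long as some monomial has $\ell(q)<N$ and $r(q)$ regular, use (CK2) to replace it by $\sum_{e\in s^{-1}(r(q))}(pe)(qe)^*$. The process terminates. Collecting terms gives a nonempty sum $a=\sum_i k_ip_iq_i^*$, with nonzero $k_i$ and distinct pairs $(p_i,q_i)$, in which $\ell(q_i)\leq N$, and $\ell(q_i)=N$ whenever $r(q_i)$ is regular.

Let $q$ be a shortest $q_i$. If no $q_i$ properly extends $q$, put $\nu=r(q)$. Otherwise $\ell(q)<N$ and $r(q)$ is not a sink, so $r(q)$ is an infinite emitter. In that case let $\nu\in s^{-1}(r(q))$ be an edge such that $q\nu$ is an initial subpath of no $q_i$. In both cases \eqref{mult} gives $q_i^*q\nu=0$ whenever $q_i\neq q$. So $\mu=q\nu$ satisfies
\[
a\mu=\sum_{i\,:\,q_i=q}k_i\,p_i\nu ,
\]
and the paths $p_i\nu$ in this sum are distinct.
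\end{proof}

\begin{lem}\label{faithful}
Suppose that $E$ satisfies Condition (L), and that $x$ is a maximal path such that every vertex is the source of a member of $[x]$. Then $V_{[x]}$ is faithful.
\end{lem}

\begin{proof}
Let $0\neq a\in R$, and write $a\mu=\sum k_ip_i$ as in Lemma \ref{real}. Put $w=r(\mu)$ and $Y=\{y\in[x]\mid s(y)=w\}$, a nonempty set. It suffices to find $y\in Y$ for which the $p_iy$ are distinct, since then $a\cdot\mu y=\sum k_i\,p_iy\neq0$.

Suppose $p_iy=p_jy$ with $i\neq j$ and $\ell(p_i)\leq\ell(p_j)$. Then $p_j=p_id$ for a closed path $d$ at $w$, and $y=dy$, so $y=ddd\cdots$. Thus each pair $\{i,j\}$ excludes at most one $y$. If there is no closed path at $w$, nothing is excluded and we are done.

Otherwise it is enough to show that $Y$ is infinite. A shortest closed path $c$ at $w$ is a cycle, so by Condition (L) we can write $c=\lambda e\lambda'$, where $s(e)$ emits an edge $f\neq e$. Choose $z\in[x]$ with source $r(f)$. The paths $c^n\lambda fz$ ($n\geq0$) lie in $Y$. They are distinct, because they first depart from $ccc\cdots$ at different places.
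\end{proof}

The path in the next proof is the one constructed in \cite{ABR}. Chen modules were used to realize primitive ideals in \cite[Theorem 3.9]{AraR}.

\begin{prop}\label{sufficient}
If $E$ satisfies Condition (MT3), Condition (L) and CSP, then $R$ is primitive.
\end{prop}

\begin{proof}
List the set $S$ given by CSP as $v_1,v_2,\dots$, allowing repetitions. Put $w_1=v_1$, and use (MT3) to choose $w_{n+1}$ with $w_n\geq w_{n+1}$ and $v_{n+1}\geq w_{n+1}$. Concatenate paths from $w_n$ to $w_{n+1}$ for $n=1,2,\dots$, and extend the result to a maximal path if it is finite. We obtain a maximal path $x$ passing through every $w_n$. Each vertex $u$ satisfies $u\geq v_n\geq w_n$ for some $n$, and so is the source of a member of $[x]$. By Lemmas \ref{simple} and \ref{faithful}, $V_{[x]}$ is simple and faithful.
\end{proof}

\section{Primitive Leavitt path algebras: necessity of the three conditions}

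We turn to the converse, beginning with the key result. It holds for every simple module, faithful or not.

\begin{prop}\label{key}
Let $M$ be a simple left $R$-module. There are vertices $w_0,w_1,\dots$ such that every vertex $v$ with $vM\neq0$ satisfies $v\geq w_n$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Since $RM\neq0$, we can fix a vertex $u$ and a nonzero $m\in uM$. For $n\geq0$, consider the paths $p$ with $\ell(p)\leq n$ and $p^*m\neq0$; the vertex $u$ is one of them. Let $p_n$ be a longest such path, and put $w_n=r(p_n)$.

Suppose $vM\neq0$. By simplicity $M=RvM$. Since $Rv$ is spanned by the monomials $\alpha\beta^*$ with $s(\beta)=v$, we can write
\[
m=\alpha_1m_1+\dots+\alpha_tm_t,\qquad \alpha_i\text{ a path},\quad v\geq r(\alpha_i),\quad m_i\in r(\alpha_i)M .
\]
Take $t$ minimal. Then each $m_i$ is nonzero. Moreover, no $\alpha_i$ is an initial subpath of an $\alpha_j$ with $j\neq i$, for if $\alpha_j=\alpha_i\gamma$ the two terms would merge into $\alpha_i(m_i+\gamma m_j)$. By \eqref{mult}, therefore, $\alpha_i^*m=m_i\neq0$ for every $i$.

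Now let $n\geq\max_i\ell(\alpha_i)$. Each $\alpha_i$ was a candidate for $p_n$, so $\ell(\alpha_i)\leq\ell(p_n)$. Since $p_n^*m\neq0$, we have $p_n^*\alpha_i\neq0$ for some $i$. By \eqref{mult} this $\alpha_i$ is an initial subpath of $p_n$, and so $v\geq r(\alpha_i)\geq w_n$.
\end{proof}

For Condition (L) we give the usual corner argument, as in \cite{ABR}.

\begin{lem}\label{exits}
If $R$ is primitive, then $E$ satisfies Condition (L).
\end{lem}

\begin{proof}
Suppose that $c$ is a cycle at $v$ without exits, and let $A=vRv$. By (CK2), $ee^*=s(e)$ for each edge $e$ of $c$. All paths with source $v$ run along $c$, so they satisfy $pp^*=v$. In particular $c$ is a unit of $A$, with inverse $c^*$. A monomial in $A$ has the form $(c^i\lambda)(c^j\lambda)^*$ with $\lambda$ an initial subpath of $c$, and so equals $c^{i-j}$. The powers $c^n$ ($n\in\mathbb Z$) are nonzero and have distinct degrees, so they form a basis of $A$. Thus $A\cong K[T,T^{-1}]$.

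Let $M$ be a faithful simple $R$-module. Then $vM$ is a faithful $A$-module, because $aM=avM$ for $a\in A$. It is simple, because $Am=vRm=vM$ for $0\neq m\in vM$. But a commutative ring with a faithful simple module is a field, and $K[T,T^{-1}]$ is not.
\end{proof}

The theorem stated in the introduction now follows.

\begin{thm}\label{main}
For any graph $E$ and any field $K$, the algebra $L_K(E)$ is primitive if and only if $E$ satisfies Condition (MT3), Condition (L) and the Countable Separation Property.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{sufficient}. Conversely, let $M$ be a faithful simple module. Lemma \ref{exits} gives Condition (L). Vertices are nonzero in $R$, so $vM\neq0$ for every vertex $v$. Take $w_0,w_1,\dots$ as in Proposition \ref{key}. Any two vertices connect to the same $w_n$ once $n$ is large, which gives (MT3), and the set $S=\{w_n\mid n\geq0\}$ gives CSP.
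\end{proof}

\section{Prime non-primitive regular algebras}\label{examples}

We close by recovering the negative answer to Kaplansky's question given in \cite{ABR}. Here we quote one outside result: $L_K(E)$ is von Neumann regular if and only if $E$ has no cycles \cite[Theorem 1]{AR}.

\begin{cor}\label{kap}
Let $E$ be a graph without cycles which satisfies (MT3) but not CSP. Then $L_K(E)$ is prime and von Neumann regular, but not primitive.
\end{cor}

\begin{proof}
By Theorem \ref{main} and the result just quoted, only primeness remains. Let $0\neq a\in R$, and write $a\mu=\sum k_ip_i$ as in Lemma \ref{real}. The $p_i$ have the same range and $E$ has no closed paths, so none of them is an initial subpath of another. Hence $p_1^*a\mu=k_1r(\mu)$, and every nonzero ideal contains a vertex. An ideal containing $s(p)$ also contains $r(p)=p^*s(p)p$. By (MT3), any two nonzero ideals $I,J$ therefore share a vertex $w$, and $0\neq w=w^2\in IJ$.
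\end{proof}

The corollary applies to the following two graphs from \cite{ABR}. In the first, the vertices are the nonempty finite subsets of an uncountable set, with an edge $A\to B$ whenever $A\subsetneq B$. In the second, they are the countable ordinals, with an edge $\alpha\to\beta$ whenever $\alpha<\beta$. Each of these posets is directed and has no countable cofinal subset, so (MT3) holds and CSP fails.

\begin{rem}\label{cyclic}
For a vector $m$ in a Hilbert space representation of a graph $C^*$-algebra, Bessel's inequality shows that only countably many paths $p$ have $p^*m\neq0$. This is how CSP is obtained in \cite{AT}, and it requires only a faithful \emph{cyclic} representation. No argument with so weak a hypothesis can work for $L_K(E)$: for the prime algebras of Corollary \ref{kap}, each $Rv$ is a faithful cyclic module, and yet CSP fails. Proposition \ref{key} makes no attempt to count these paths. It uses simplicity, through the equality $M=RvM$, to show that a single path for each $n$ is enough.
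\end{rem}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt Path Algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{ABR} G. Abrams, J. P. Bell and K. M. Rangaswamy, \emph{On prime nonprimitive von Neumann regular algebras}, Trans. Amer. Math. Soc. 366 (2014), 2375--2392; arXiv:1103.4089.

\bibitem{AR} G. Abrams and K. M. Rangaswamy, \emph{Regularity conditions for arbitrary Leavitt path algebras}, Algebr. Represent. Theory 13 (2010), 319--334.

\bibitem{AT} G. Abrams and M. Tomforde, \emph{A class of $C^*$-algebras that are prime but not primitive}, M\"unster J. Math. 7 (2014); arXiv:1306.6669.

\bibitem{AraR} P. Ara and K. M. Rangaswamy, \emph{Finitely presented simple modules over Leavitt path algebras}, J. Algebra 417 (2014); arXiv:1311.4332.

\bibitem{Chen} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015), 549--574.

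\bibitem{Dom} O. I. Domanov, \emph{A prime but not primitive regular ring}, Uspekhi Mat. Nauk 32 (1977), 219--220.

\bibitem{K} I. Kaplansky, \emph{Algebraic and Analytic Aspects of Operator Algebras}, CBMS Regional Conf. Ser. in Math. 1, Amer. Math. Soc., 1970.

\bibitem{PR} E. Pacheco and K. M. Rangaswamy, \emph{Simple modules over Leavitt path algebras generated by indicator functions on paths}, arXiv:2611.08344.

\bibitem{S1} B. Steinberg, \emph{Simplicity, primitivity and semiprimitivity of \'etale groupoid algebras with applications to inverse semigroup algebras}, J. Pure Appl. Algebra 220 (2016); arXiv:1408.6014.

\bibitem{S2} B. Steinberg, \emph{Prime \'etale groupoid algebras with applications to inverse semigroup and Leavitt path algebras}, J. Pure Appl. Algebra 223 (2019); arXiv:1802.01550.

\bibitem{S3} B. Steinberg, \emph{Ideals of \'etale groupoid algebras and Exel's Effros--Hahn conjecture}, arXiv:1810.10580.

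\end{thebibliography}

\end{document}
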